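\documentclass[a4paper,12pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{question}{Question}
\newtheorem{problem}{Problem}

\newcommand{\T}{\mathcal{T}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\crt}{crt}

\title{Tanglegrams with the most crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The largest crossing number of a tanglegram of size $n$ falls short of $\frac12\binom n2$ by an amount $\Delta_n$ whose order of magnitude has been open. Czabarka, Liu and Sz\'ekely showed that $\Delta_n$ is at least $n/4$, and at most $(n\log_2 n)/4$ for infinitely many $n$. We close this gap by proving that $\Delta_n=\Theta(n)$ for all $n$. We also find the best constant in the lower bound: the limit inferior of $\Delta_n/n$ is an explicit number $c=1.4123\ldots$, and $\Delta_n\sim cn$ whenever the largest power of $2$ dividing $n$ tends to infinity. The lower bound rests on an induction over branches that was used to determine the inducibility of stars in $d$-ary trees. The upper bound comes from random binary nets.
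\end{abstract}

\maketitle

\section{Introduction}

Comparing two trees on corresponding sets of leaves is a basic task in phylogenetics. The trees of a group of hosts and of their parasites, for example, are drawn facing each other, and associated species are joined by line segments \cite{HN}. The object drawn is called a tanglegram, and the least number of crossings in such a drawing is its crossing number.

\medskip
Computing this number is NP-hard \cite{FKP}, even when both trees are complete \cite{Buchin}. On the combinatorial side, Billey, Konvalinka and Matsen \cite{BKM} enumerated tanglegrams, and Czabarka, Sz\'ekely and Wagner \cite{CSW} showed that a random tanglegram of size $n$ has expected crossing number of order $n^2$. It was for this application that the inducibility of binary trees was introduced.

\medskip
The central extremal problem of the subject is to find the largest crossing number $M_n$ of a tanglegram of size $n$. In a random drawing, two segments cross with probability $1/2$, so it is natural to put
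\begin{align*}
\Delta_n:=\frac12\binom n2-M_n\,.
\end{align*}
In 2018, Anderson et al.\ \cite{Anderson} proved that $\Delta_n>0$, and that $\Delta_n\leq (n^{3/2}-n)/2$ for infinitely many $n$. Czabarka, Liu and Sz\'ekely \cite{CLS} later improved both estimates, to
\begin{align}\label{known}
\Delta_n\geq \frac n4\,,\qquad\text{and}\qquad \Delta_n\leq \frac{n\log_2 n}{4}\quad\text{for infinitely many }n\,.
\end{align}
They also pointed out an analogy with the unbalancing lights problem of Gale and Berlekamp. To the best of our knowledge, \eqref{known} has not been improved since. For another measure of disagreement between two trees, the quartet distance, the leading term of the maximum was found only recently by Pachter \cite{Pachter}.

The present paper determines the order of $\Delta_n$, and shows that neither estimate in \eqref{known} is sharp.

\section{Crossings in Tanglegrams}\label{sec:defs}

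All our trees are rooted and binary. A \textit{tanglegram} $\T$ of \textit{size} $n\geq 2$ consists of a left tree $L$, a right tree $R$, each with $n$ leaves, and a perfect matching between the two leaf sets. The word \textit{edge} always refers to this matching. In a \textit{layout}, the leaves lie on two parallel lines, the trees are drawn as plane trees outside the strip between these lines, and the edges are straight segments; see Figure~\ref{fig:eight}. The \textit{crossing number} $\crt(\T)$ is the least number of crossing pairs of edges in a layout.

\begin{figure}[htbp]\centering
\begin{tikzpicture}[thick]
\foreach \y in {1,-1}{
 \draw (0,0)--(1,\y); \draw (9,0)--(8,\y);
 \foreach \z in {0.5,-0.5}{
  \draw (1,\y)--(2,\y+\z); \draw (8,\y)--(7,\y+\z);
  \foreach \w in {0.25,-0.25}{
   \draw (2,\y+\z)--(3,\y+\z+\w); \draw (7,\y+\z)--(6,\y+\z+\w);
   \fill (3,\y+\z+\w) circle (2pt); \fill (6,\y+\z+\w) circle (2pt);}}}
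\foreach \i/\j in {0/0,4/1,2/2,6/3,1/4,7/5,3/6,5/7}{
 \draw[thin,dashed] (3,1.75-0.5*\i)--(6,1.75-0.5*\j);}
\draw[fill=white] (0,0) circle (4pt);
\draw[fill=white] (9,0) circle (4pt);
\end{tikzpicture}
\caption{An optimal layout of a tanglegram of size $8$ with crossing number $9$.}\label{fig:eight}
\end{figure}

Let $2^{\nu(n)}$ be the largest power of $2$ dividing $n$, and set
\begin{align*}
c:=\frac12+\frac12\sum_{j\geq 1}\binom{2^j}{2^{j-1}}2^{-2^j}=1.4123\ldots
\end{align*}
Our main result, contained in Theorems~\ref{thm:lower} and~\ref{thm:upper}, is that
\begin{align}\label{main}
cn-\Oh\Big(\frac{n}{\log\log n}\Big)\leq \Delta_n\leq cn+\Oh\Big(\frac{n}{2^{\nu(n)/7}}\Big)\,.
\end{align}
All implied constants in this paper are absolute.

\medskip
We identify each vertex of $L$ or $R$ with the set of edges below it, so that $|u|$ and $u\cap v$ make sense. Fix a reference layout, and write $u0$ and $u1$ for the first and the second child of an internal vertex $u$. For internal vertices $u$ of $L$ and $v$ of $R$, let
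\begin{align*}
a_{uv}:=|u0\cap v0|\cdot|u1\cap v1|-|u0\cap v1|\cdot|u1\cap v0|\,.
\end{align*}
The \textit{gain} of $\T$ is
\begin{align*}
g(\T):=\max_{x_u,y_v\in\{-1,1\}}\ \sum_{u,v}a_{uv}x_uy_v\,.
\end{align*}
The following reformulation in terms of switches underlies the analogy observed in \cite{CLS}.

\begin{lemma}\label{lem:gain}
Every tanglegram $\T$ of size $n$ satisfies $\crt(\T)=\frac12\binom n2-\frac12 g(\T)$. Hence $2\Delta_n$ is the least gain of a tanglegram of size $n$.
\end{lemma}

\begin{proof}
Describe a layout by signs $x_u$ and $y_v$, where $-1$ means that the children are swapped. Among the pairs of edges whose last common ancestors are $u$ and $v$, the reference layout has $|u0\cap v0|\cdot|u1\cap v1|$ that do not cross and $|u0\cap v1|\cdot|u1\cap v0|$ that do. A swap at $u$ or at $v$ changes the status of these pairs, and no other swap affects them. Thus $\sum a_{uv}x_uy_v$ equals $\binom n2$ minus twice the number of crossings.
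\end{proof}

For the lower bound, we take up the idea by which Czabarka, Dossou-Olory, Sz\'ekely and Wagner \cite[Theorem~1]{CDSW} determined the inducibility of stars. One computes the quantity of interest for complete trees, extends the answer to all numbers of leaves, and proves it as a bound by induction over the branches. The step at the root is then a convexity inequality that is tight for branches of equal size. In Section~\ref{sec:signs} we apply this to one of the two trees and obtain half of the constant $c$. In Section~\ref{sec:blocks} we replace the number of leaves by a vector, which allows us to use both trees at once. The upper bound is proved for powers of $2$ in Section~\ref{sec:nets}, and for all $n$ in Section~\ref{sec:all}.

\section{On Random Signs and Complete Trees}\label{sec:signs}

Throughout, the letter $\eps$ denotes independent uniform random signs. Put $S_N:=\eps_1+\cdots+\eps_N$ and $s(N):=\E|S_N|$, so that $s(1)=s(2)=1$ and $s(3)=3/2$.

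\begin{lemma}\label{lem:s}
The function $s$ is nondecreasing and has the following properties.
\begin{enumerate}
\item[(a)] We have $s(2k)+s(2l)\leq 2s(k+l)$ for all positive integers $k,l$.
\item[(b)] For $N\geq 1$, we have $2N-1\leq \pi s(N)^2\leq 2N+6/5$ and $s(N)\geq\sqrt{N/2}$. If $N$ is even, then $\pi s(N)^2\leq 2N-4/5$.
\item[(c)] If $a_1,\ldots,a_r$ are integers and $N=\sum|a_i|$, then $\E|\sum a_i\eps_i|\geq s(N)$. If some $|a_i|$ is at least $2$, then $\E|\sum a_i\eps_i|\geq s(N+2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Conditioning on $S_N$ gives $s(N+1)-s(N)=\Prob(S_N=0)$. Therefore
\begin{align*}
e_m:=s(2m)=s(2m-1)=2m\binom{2m}{m}4^{-m}
\end{align*}
is increasing and concave in $m$, which implies (a).

Since $e_{m+1}/e_m=(2m+1)/(2m)$, the quotient $e_m^2/(4m-\eta)$ decreases for $\eta=1$ and does not decrease for $\eta=4/5$. Its limit is $1/\pi$ by Stirling's formula, so $4m-1\leq\pi e_m^2\leq 4m-4/5$. This gives the bounds on $\pi s(N)^2$. The inequality $s(N)\geq\sqrt{N/2}$ follows from them for $N\geq3$ and is clear for $N\leq2$.

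For (c), note that if $Z$ has mean zero and $|Z|\leq a$, then $\E\varphi(Z)\leq\E\varphi(a\eps)$ for every convex $\varphi$. Hence the expectation does not increase when we replace each $a_i\eps_i$ by an independent copy of $S_{|a_i|}$. If $|a_i|\geq2$, we may use $2\eps+S_{|a_i|-2}$ for this term instead. With $r'=N-2$, we then get the lower bound
\begin{align*}
\E|2\eps+S_{r'}|=s(r')+2\Prob(S_{r'}=0)+\Prob(|S_{r'}|=1)\geq s(r')+\sum_{j=r'}^{r'+3}\Prob(S_j=0)=s(N+2)\,.
\end{align*}
The inequality holds because the sum has two nonzero terms, the larger of which is $\Prob(S_{r'}=0)$ for even $r'$ and $\frac12\Prob(|S_{r'}|=1)$ for odd $r'$.
\end{proof}

Now define
\begin{align*}
G(n):=\sum_{j\geq1}2^{-j}s(2^{j-1}n)\,,\qquad \theta:=3+2\sqrt2\,,\qquad \kappa:=\sqrt{\theta/\pi}=\frac{\sqrt2+1}{\sqrt\pi}<1.363\,.
\end{align*}
Observe that $G(1)=c$ and $2G(n)=G(2n)+s(n)$.

\begin{lemma}\label{lem:G}
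For all positive integers $k,l,n$, we have
\begin{align*}
G(k)+G(l)\leq G(k+l)+s(\max\{k,l\})\qquad\text{and}\qquad G(n)\leq\kappa\sqrt{n+1/8}\,.
\end{align*}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:s}(a),
\begin{align*}
G(k)+G(l)=\frac{s(k)+s(l)}2+\sum_{j\geq1}2^{-j}\,\frac{s(2^jk)+s(2^jl)}{2}\leq s(\max\{k,l\})+G(k+l)\,.
\end{align*}
Let $\eta_1=6/5$ and $\eta_j=-4/5$ for $j\geq2$. The weights $\lambda_j=(\sqrt2-1)2^{-j/2}$ add up to $1$, so Lemma~\ref{lem:s}(b) and Jensen's inequality give
\begin{align*}
G(n)\leq\kappa\sum_{j\geq1}\lambda_j\sqrt{n+2^{-j}\eta_j}\leq\kappa\sqrt{n+\textstyle\sum_j\lambda_j2^{-j}\eta_j}\,.
\end{align*}
The last sum equals $0.1116\ldots<1/8$.
\end{proof}

The next lemma bounds a row of the matrix $(a_{uv})$ from below. We state it with weights for later use. Let $Z$ be a binary tree, and let $p,q$ be nonzero vectors of nonnegative integers indexed by its leaves. For a vertex $v$ of $Z$, write $p(v)$ and $q(v)$ for the sums of the entries below $v$. Put
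\begin{align}\label{setting}
\begin{gathered}
a_v:=p(v0)q(v1)-p(v1)q(v0)\,,\\
N:=\sum_v|a_v|\,,\qquad f:=\E\Big|\sum_va_v\eps_v\Big|\,,\qquad I:=\langle p,q\rangle\,,
\end{gathered}
\end{align}
where $v$ ranges over the internal vertices. The Euclidean norm is denoted by $\|\cdot\|$.

\begin{lemma}\label{lem:det}
Let $P$ and $Q$ be the sums of the entries of $p$ and $q$. Then
\begin{align*}
N+I\geq\max\Big\{\frac PQ\|q\|^2,\frac QP\|p\|^2\Big\}\geq\|p\|\cdot\|q\|\,.
\end{align*}
In particular, $N\geq\max\{P,Q\}$ if all entries of $p+q$ are $0$ or $1$.
\end{lemma}

\begin{proof}
By symmetry, it suffices to show that $N+I\geq(P/Q)\|q\|^2$. We allow $p=0$ and use induction on $Z$. For a single leaf, equality holds. Otherwise, let $a$ be the value of $a_v$ at the root. For $i=0,1$, let $P_i,Q_i$ be the totals of the $i$-th branch, and let $q^{(i)}$ be the restriction of $q$ to it. The induction hypothesis, applied to the branches with $Q_i>0$, gives
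\begin{align*}
N+I-\frac PQ\|q\|^2\geq|a|-\sum_{i:\,Q_i>0}\Big|\frac PQ-\frac{P_i}{Q_i}\Big|\cdot\|q^{(i)}\|^2\geq|a|-\sum_{i:\,Q_i>0}\frac{|a|}{QQ_i}\cdot Q_i^2=0\,.
\end{align*}
In the last assertion of the lemma, we have $I=0$, $\|p\|^2=P$ and $\|q\|^2=Q$.
\end{proof}

We can now carry out the induction over the branches for one tree. The signs of the other tree are chosen at random, as in the classical argument for unbalancing lights \cite{BS}.

\begin{theorem}\label{thm:one}
Every tanglegram $\T$ of size $n$ satisfies
\begin{align*}
g(\T)\geq\sum_u\E\Big|\sum_va_{uv}\eps_v\Big|\geq\sum_us\big(\max\{|u0|,|u1|\}\big)\geq cn-G(n)\,.
\end{align*}
The last inequality is an equality if $L$ is a complete binary tree.
\end{theorem}

\begin{proof}
For the first inequality, take $y_v=\eps_v$ and choose each $x_u$ optimally. The second one holds term by term: apply Lemmas~\ref{lem:det} and~\ref{lem:s}(c) with $Z=R$, letting $p$ and $q$ be the indicator vectors of $u0$ and $u1$.

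The third inequality concerns $L$ only, and reads $0\geq0$ for a single leaf. If the branches of $L$ have $k$ and $l$ leaves, then the sum is at least
\begin{align*}
ck-G(k)+cl-G(l)+s(\max\{k,l\})\geq c(k+l)-G(k+l)
\end{align*}
by induction and Lemma~\ref{lem:G}. Equality holds in this step when $k=l$.
\end{proof}

\section{Leaves vs. Blocks}\label{sec:blocks}

Theorem~\ref{thm:one} yields $\Delta_n\geq(c/2-o(1))n$, and most of this gain comes from the small vertices of $L$. We would like to collect the same amount from the small vertices of $R$. The obstacle is that an entry $a_{uv}$ with both $u$ and $v$ small would be used twice. We therefore contract the small subtrees of $R$ to weighted leaves, and show that the induction survives.

\medskip
For a nonzero vector $p$ of nonnegative integers, let $d_p$ be the greatest common divisor of its entries. Call $p$ \textit{plain} if all its entries are $0$ or $1$, and define
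\begin{align*}
\Psi(p):=\begin{cases}G(\|p\|^2)&\text{if $p$ is plain,}\\[2pt] \kappa\sqrt{\|p\|^2+d_p^2/8}&\text{otherwise.}\end{cases}
\end{align*}
By Lemma~\ref{lem:G}, in both cases we have
\begin{align}\label{Psi}
\Psi(p)\leq\kappa\sqrt{\|p\|^2+d_p^2/8}\leq\tfrac32\|p\|\,.
\end{align}

\begin{proposition}\label{prop:local}
With the notation of \eqref{setting}, we have $\Psi(p)+\Psi(q)\leq\Psi(p+q)+f$.
\end{proposition}

\begin{proof}
If $p+q$ is plain, this follows from Lemmas~\ref{lem:s}(c), \ref{lem:G} and~\ref{lem:det}. From now on, assume that it is not.

\medskip
\textbf{Claim}: Let $A\geq B>0$ and $0\leq I\leq AB$. Put $C=\sqrt{A^2+B^2+2I}$ and $D=A+B-C$. Then $0\leq D\leq B$ and
\begin{align}\label{claim}
2(AB-I)\geq3D^2+2D\sqrt{2D^2+4I}\geq\theta D^2\,.
\end{align}

\textit{Proof of the Claim}: The bounds on $D$ follow from $A\leq C\leq A+B$. Moreover,
\begin{align*}
2C^2\geq(A+B)^2+4I=(C+D)^2+4I\,,
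\end{align*}
so $(C-D)^2\geq2D^2+4I$. Since $C\geq D$, we get $C\geq D+\sqrt{2D^2+4I}$. It remains to insert this into $2(AB-I)=(C+D)^2-C^2=D(2C+D)$.

\medskip
We may assume that $\|p\|\geq\|q\|$. There are three cases.

\medskip
\textit{Case 1: $N=0$.} Lemma~\ref{lem:det} gives $I\geq\|p\|\cdot\|q\|$, so $p=d_pz$ and $q=d_qz$ for an integer vector $z$ with $d_z=1$. By \eqref{Psi},
\begin{align*}
\Psi(p)+\Psi(q)\leq\kappa(d_p+d_q)\sqrt{\|z\|^2+1/8}=\Psi(p+q)\,.
\end{align*}

\textit{Case 2: $N\geq1$ and $h:=d_pd_q\geq2$.} Every $a_v$ is divisible by $h$, so Lemma~\ref{lem:s} gives $f\geq h\,s(N/h)\geq\max\{h,\sqrt N\}$. Apply the Claim with $A=\|p\|$ and $B=\|q\|$. By Lemma~\ref{lem:det} we have $\theta D^2\leq2N$, and thus $\kappa D\leq\sqrt{2N/\pi}\leq0.8f$. From \eqref{Psi} and $\|p\|\geq d_p$ we get $\Psi(p)\leq\kappa(A+d_p/16)$, and likewise $\Psi(q)\leq\kappa(B+d_q/16)$. Since $\Psi(p+q)\geq\kappa C$, it follows that
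\begin{align*}
\Psi(p)+\Psi(q)-\Psi(p+q)\leq\kappa D+\kappa h/8\leq0.8f+0.18f\leq f\,.
\end{align*}

\textit{Case 3: $N\geq1$ and $d_p=d_q=1$.} This time, apply the Claim with $A=\sqrt{\|p\|^2+1/8}$ and $B=\|q\|$, so that $C=\sqrt{\|p+q\|^2+1/8}$. With $\delta=1/(16B)$, we have $\Psi(p)\leq\kappa A$, $\Psi(q)\leq\kappa(B+\delta)$ and $\Psi(p+q)\geq\kappa C$. So it suffices to prove that
\begin{align*}
\kappa(D+\delta)\leq f\,,\qquad\text{or equivalently,}\qquad\theta(D+\delta)^2\leq\pi f^2\,.
\end{align*}
Since $B\geq\max\{1,D\}$, both $\delta$ and $D\delta$ are at most $1/16$. Hence
\begin{align}\label{small}
\theta(D+\delta)^2\leq\theta D^2+0.76\,.
\end{align}
Also, $AB\leq\|p\|\cdot\|q\|+1/16$, so Lemma~\ref{lem:det} and \eqref{claim} give
\begin{align}\label{big}
2N+\tfrac18\geq3D^2+2D\sqrt{2D^2+4I}\geq\theta D^2\,.
\end{align}
We finish by using Lemma~\ref{lem:s}(b) and (c) in each of the following situations.
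\begin{itemize}
\item Suppose that $I=0$. As $p+q$ is not plain, at some leaf one of the two vectors is at least $2$ while the other is $0$. At the lowest ancestor $v$ of this leaf below which the other vector is nonzero, we have $|a_v|\geq2$. Thus $\pi f^2\geq2N+3$, which exceeds $\theta(D+\delta)^2$ by \eqref{small} and \eqref{big}.

\item Suppose that $I\geq1$ and $D\geq1$. Then
\begin{align*}
2D\sqrt{2D^2+4}-2\sqrt2D^2=\frac{8}{\sqrt{2+4/D^2}+\sqrt2}\geq\frac8{\sqrt6+\sqrt2}>2\,.
\end{align*}
So \eqref{big} gives $\theta D^2\leq2N-15/8$, and \eqref{small} gives $\theta(D+\delta)^2<2N-1\leq\pi f^2$.

\item Suppose that $I\geq1$, $D<1$ and $N\geq3$. Then $\kappa(D+\delta)<17\kappa/16<3/2\leq f$.

\item Suppose that $I\geq1$ and $N\leq2$. For $D\geq2/3$, the middle term of \eqref{big} would exceed $4.28$, which is impossible. Hence $\kappa(D+\delta)<\kappa(2/3+1/16)<1\leq f$.\qedhere
\end{itemize}
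\end{proof}

\begin{theorem}\label{thm:lower}
Every tanglegram $\T$ of size $n$ satisfies $g(\T)\geq2cn-\Oh(n/\log\log n)$ as $n\to\infty$. In particular, we have
\begin{align*}
\Delta_n\geq cn-\Oh\Big(\frac n{\log\log n}\Big)\,.
\end{align*}
\end{theorem}

\begin{proof}
Since $2c<3$, we may assume that $g(\T)\leq3n$. For an integer $K$ with $1\leq K<n$, a \textit{$K$-block} of $L$ or $R$ is a vertex of size at most $K$ whose parent has size greater than $K$. The $K$-blocks of either tree partition the edges.

For a vertex $u$ of $L$, let $p_K(u)$ be the vector of the numbers $|u\cap w|$, where $w$ ranges over the $K$-blocks of $R$. If $u$ is internal, put
\begin{align*}
f_K(u):=\E\Big|\sum_{|v|>K}a_{uv}\eps_v\Big|\,.
\end{align*}
We have $f_K(u)\leq f_1(u)$ by convexity. Theorem~\ref{thm:one}, its proof and Lemma~\ref{lem:s}(b) show that
\begin{align}\label{budget}
\sum_uf_1(u)\leq3n\qquad\text{and}\qquad f_1(u)\geq\tfrac12\sqrt{|u|}\,.
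\end{align}

Apply Proposition~\ref{prop:local} to the tree obtained from $R$ by turning its $K$-blocks into leaves. This gives
\begin{align*}
\Psi(p_K(u0))+\Psi(p_K(u1))\leq\Psi(p_K(u))+f_K(u)\,.
\end{align*}
Let $\Pi(H,K)$ be the sum of $\Psi(p_K(z))$ over all $H$-blocks $z$ of $L$. Then $\Pi(1,K)=cn$, and adding up the last inequality yields
\begin{align}\label{tele}
\Pi(H,K)\leq\Pi(H',K)+\sum_{H<|u|\leq H'}f_K(u)\qquad(1\leq H\leq H'<n)\,.
\end{align}
Define $f'_K(v)$ and $\Pi'(H,K)$ in the same way, with the two trees interchanged.

\medskip
We first look for a value of $K$ for which $\Pi(K,K)$ and $\Pi'(K,K)$ are small. By \eqref{budget}, at most $6n/\sqrt H$ vertices of $L$ have size greater than $H$, so $L$ has at most $7n/\sqrt H$ blocks of level $H$. The sum of $\|p_K(z)\|^2$ over these blocks is at most $Kn$. For $H=K^4<n$, the Cauchy--Schwarz inequality and \eqref{Psi} therefore give
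\begin{align*}
\Pi(K^4,K)\leq\frac32\sqrt{\frac{7n}{K^2}\cdot Kn}\leq\frac{4n}{\sqrt K}\,.
\end{align*}
Let $K_i=2^{4^i}$, and let $J$ be the largest index with $K_J<n$, so that $J=\Theta(\log\log n)$. From \eqref{tele} and \eqref{budget}, we obtain
\begin{align*}
\sum_{i=0}^{J-1}\Pi(K_i,K_i)\leq\sum_{i=0}^{J-1}\Bigg(\frac{4n}{\sqrt{K_i}}+\sum_{K_i<|u|\leq K_{i+1}}f_1(u)\Bigg)=\Oh(n)\,.
\end{align*}
The same holds for $\Pi'$. Hence some $K=K_i$ satisfies $\Pi(K,K)+\Pi'(K,K)=\Oh(n/J)$.

\medskip
Fix this $K$, and choose a random layout as follows.
\begin{itemize}
\item The vertices of size greater than $K$, in both trees, receive independent uniform signs.
\item If $|u|\leq K$, then $x_u$ is the sign of $\sum_{|v|>K}a_{uv}y_v$. If $|v|\leq K$, then $y_v$ is the sign of $\sum_{|u|>K}a_{uv}x_u$. Ties are broken by independent fair coins.
\end{itemize}
Every sign has mean zero. If $|u|$ and $|v|$ are both greater than $K$, or both at most $K$, then $x_u$ and $y_v$ are independent, and the term $a_{uv}x_uy_v$ has mean zero. Taking expectations and using \eqref{tele} with $H=1$ and $H'=K$, we arrive at
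\begin{align*}
g(\T)\geq\sum_{1<|u|\leq K}f_K(u)+\sum_{1<|v|\leq K}f'_K(v)\geq2cn-\Pi(K,K)-\Pi'(K,K)\,.
\end{align*}
This is the first assertion, and Lemma~\ref{lem:gain} gives the second.
\end{proof}

\section{Tanglegrams from Binary Nets}\label{sec:nets}

We now show that Theorem~\ref{thm:lower} is asymptotically sharp for $n=2^m$. Both trees will be complete of height $m$, and we label their vertices by binary words. For a word $\alpha$, we write $\alpha_i$ for its $i$-th digit and $\alpha_{\leq i}$ for its prefix of length $i$.

Choose a bit $\sigma(u,v)$ for every pair of words $u,v$ whose lengths add up to $m-1$. Join the left leaf $\alpha$ to the right leaf $\beta$ if
\begin{align}\label{net}
\alpha_{i+1}+\beta_{j+1}\equiv\sigma(\alpha_{\leq i},\beta_{\leq j})\pmod2\qquad\text{for all }i,j\geq0\text{ with }i+j=m-1\,.
\end{align}
If $\alpha_{\leq r}$ and $\beta_{\leq m-r}$ are given, then the congruences with $i=r,\ldots,m-1$ determine the rest of $\alpha$, one digit at a time. Those with $i=r-1,\ldots,0$ determine the rest of $\beta$. So we obtain a perfect matching, which has the following property.

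\begin{quote}
\textit{Net property.} If $u$ has depth $i$, $v$ has depth $j$ and $i+j\leq m$, then $|u\cap v|=2^{m-i-j}$.
\end{quote}

Point sets with this property are the binary $(0,m,2)$-nets of discrepancy theory \cite{Nied}. The fact that they correspond to arbitrary choices of signs on dyadic rectangles can be found in the work of Bilyk and Feldheim \cite{BF}. We denote our tanglegram by $\mathcal{N}_\sigma$.

For a matrix $A$, let $\|A\|_\pm$ be the maximum of $x^{\mathsf T}Ay$ over all sign vectors $x,y$. This is the value of the Gale--Berlekamp game on $A$.

\begin{proposition}\label{prop:net}
For $0\leq i<m$, let $A_i$ be the $2^i\times2^{m-1-i}$ matrix with entries $(-1)^{\sigma(u,v)}$. Then
\begin{align*}
g(\mathcal{N}_\sigma)=\sum_{i=0}^{m-1}\|A_i\|_\pm\,.
\end{align*}
\end{proposition}

\begin{proof}
Let $u$ and $v$ have depths $i$ and $j$. If $i+j\leq m-2$, then the four intersections in the definition of $a_{uv}$ have the same size, so $a_{uv}=0$. If $i+j\geq m$, then $|u\cap v|\leq1$, and again $a_{uv}=0$. If $i+j=m-1$, then $u\cap v$ consists of two edges, and \eqref{net} gives $a_{uv}=(-1)^{\sigma(u,v)}$. Finally, different matrices $A_i$ involve disjoint sets of variables.
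\end{proof}

Taking $\sigma=0$ gives the gain $mn/2$, which recovers the upper bound in \eqref{known}. The tanglegram in Figure~\ref{fig:eight} has $\sigma(1,1)=1$ and all other bits $0$. Its gain is $4+2+4=10$, and its crossing number is $14-5=9$.

We shall choose $\sigma$ at random and use a standard consequence of the bounded differences inequality \cite{BLM}. Let $X_1,\ldots,X_r$ be functions of independent random variables. Suppose that for each $X_t$ there are numbers $b_i$ with $\sum b_i^2\leq V$ such that changing the $i$-th variable changes $X_t$ by at most $2b_i$. Then
\begin{align}\label{max}
\E\max_t\,(X_t-\E X_t)\leq\sqrt{2V\log r}\,.
\end{align}

\begin{theorem}\label{thm:power}
Let $n=2^m$, and let the bits $\sigma(u,v)$ be independent and uniform. Then
\begin{align*}
\E\,g(\mathcal{N}_\sigma)\leq2cn+\Oh(n^{3/4})\,.
\end{align*}
\end{theorem}

\begin{proof}
Let $A$ be an $H\times K$ matrix of independent uniform signs. For each of the $2^K$ sign vectors $y$, the sum of the absolute values of the entries of $Ay$ has mean $Hs(K)$. It changes by at most $2$ when one entry of $A$ is changed. By \eqref{max},
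\begin{align*}
\E\|A\|_\pm\leq Hs(K)+2K\sqrt H\,.
\end{align*}
Apply this to each $A_i$ or its transpose, so that $K\leq H=n/(2K)$. Each value $K=2^j\leq\sqrt n$ occurs at most twice, and Proposition~\ref{prop:net} gives
\begin{align*}
\E\,g(\mathcal{N}_\sigma)\leq2n\sum_{j\geq0}\frac{s(2^j)}{2^{j+1}}+\sum_{2^j\leq\sqrt n}\Oh\big(\sqrt{2^jn}\big)=2cn+\Oh(n^{3/4})\,.
\end{align*}
\end{proof}

\section{Tanglegrams of Arbitrary Size}\label{sec:all}

Passing to general $n$ takes some care, because a single extra edge belongs to $n$ pairs and can change the gain by a linear amount. As is customary in discrepancy theory, we use one net for each binary digit of $n$. The nets are interleaved in such a way that their small subtrees stay intact. Most of the interaction between two nets then cancels exactly.

\begin{theorem}\label{thm:upper}
For every $n\geq2$, we have
\begin{align*}
\Delta_n\leq cn+\Oh\Big(\frac n{2^{\nu(n)/7}}\Big)\,.
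\end{align*}
\end{theorem}

\begin{proof}
Write $n=\sum_{m\in\mathcal M}2^m$ with distinct exponents, the largest of which is $M$. For $m\in\mathcal M$, take independent random nets $\mathcal N_m$ of size $2^m$ as in Theorem~\ref{thm:power}, where $\mathcal N_0$ is a single edge. Put
\begin{align*}
t_m:=\lfloor m/3\rfloor\qquad\text{and}\qquad\ell_m:=m-t_m\,.
\end{align*}
Both sequences are nondecreasing, and $t_m\leq\ell_m$. Choose distinct binary words $\tau_m$, $m\in\mathcal M$, all of the same length. Give the edge $(\alpha,\beta)$ of $\mathcal N_m$ the \textit{left address}
\begin{align*}
\alpha_1\cdots\alpha_{\ell_m}\ 0^{M-\ell_m}\ \tau_m\ \alpha_{\ell_m+1}\cdots\alpha_m\,,
\end{align*}
and form its \textit{right address} from $\beta$ in the same way. No left address is a prefix of another. Let $L$ be the tree of all prefixes of left addresses, with the vertices that have only one child suppressed, and define $R$ likewise. We obtain a tanglegram $\T$ of size $n$, with the lexicographic order as reference layout.

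By the proof of Lemma~\ref{lem:gain}, each pair of edges contributes $\pm x_uy_v$ to the form defining $g(\T)$, where $u$ and $v$ are the longest common prefixes of their left and right addresses. The pairs within $\mathcal N_m$ contribute at most $g(\mathcal N_m)$. For $k<m$, let $g_{k,m}$ be the maximum, over all signs, of the contribution of the pairs $(e,e')$ with $e\in\mathcal N_k$ and $e'\in\mathcal N_m$.

\medskip
\textbf{Claim}: We have $\E\,g_{k,m}=\Oh(2^{m-k/7})$.

\medskip
\textit{Proof of the Claim}: Let $F_{ij}$ be the contribution of those pairs $(e,e')$ for which $u$ has length $i$ and $v$ has length $j$. If addresses of $e$ and $e'$ agree in the first $\ell_m$ digits, then they first differ where $\tau_k$ and $\tau_m$ do. So $i$ and $j$ lie in $\{0,\ldots,\ell_m-1\}\cup\{i^*\}$ for a single number $i^*\geq M$. Write $\bar\imath=\min\{i,\ell_m\}$ and $\bar\jmath=\min\{j,\ell_m\}$. We split the pairs $(i,j)$ into three ranges.

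\begin{itemize}
\item \textit{The range in which $\min\{i,j\}<t_k$ or $i+j\leq k-2$.} We show that $F_{ij}=0$. Let $n_{ab}$ and $n'_{ab}$ count the edges of $\mathcal N_k$ and $\mathcal N_m$ whose left and right addresses start with $ua$ and $vb$. The coefficient of $x_uy_v$ is
\begin{align*}
n_{00}n'_{11}+n_{11}n'_{00}-n_{01}n'_{10}-n_{10}n'_{01}\,.
\end{align*}
It vanishes if $n_{0b}=n_{1b}$ and $n'_{0b}=n'_{1b}$ for both values of $b$.

Suppose that $i<t_k$. Whether the right address of an edge of $\mathcal N_k$ starts with $vb$ depends only on $\beta_{\leq\ell_k}$. By the net property, among the edges with a given $\beta_{\leq\ell_k}$, each value of $\alpha_{\leq t_k}$ occurs exactly once. Hence $n_{0b}=n_{1b}$. The same argument applies to $\mathcal N_m$, since $t_m\geq t_k$. The case $j<t_k$ is symmetric.

If $i,j\geq t_k$ and $i+j\leq k-2$, then $i,j<\ell_k$. By the net property, the four counts are then equal within each net.

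\item \textit{The range in which $t_k\leq\min\{i,j\}<\ell_k$ and $i+j\geq k-1$.} By symmetry, let $i\leq j$. Label the edges of both nets by their words $\beta$, and condition on all bits $\sigma(u,v)$ of both nets for which $u$ has length less than $i$. This fixes all right addresses and the first $i$ digits of all left addresses. It therefore fixes the set $\mathcal E$ of pairs $(e,e')$ whose left addresses agree in the first $i$ digits and whose right addresses have a longest common prefix of length $j$.

By the net property, each $e$ belongs to at most
\begin{align*}
w_{ij}:=\max\{1,2^{m-\bar\imath-\bar\jmath}\}
\end{align*}
pairs of $\mathcal E$. Each $e'$ belongs to at most two, because $i+\min\{j,\ell_k\}\geq k-1$. A pair of $\mathcal E$ contributes
\begin{align*}
\tfrac12\big((-1)^a-(-1)^{a'}\big)(-1)^bx_uy_v
\end{align*}
to $F_{ij}$. Here $a$ and $a'$ are the $(i+1)$-st digits of the left addresses of $e$ and $e'$, and $b$ is the $(j+1)$-st digit of the right address of $e$. Since $i<\ell_k\leq\ell_m$, each of $a$ and $a'$ is, by \eqref{net}, a known digit plus a bit of $\sigma$ on which we have not conditioned. Each such bit governs exactly two edges.

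Thus, for fixed $x$ and $y$, the form $F_{ij}$ is a linear combination of independent uniform signs. The sum of the squares of its coefficients is at most $\frac12(w_{ij}+2)|\mathcal E|\leq2^{k+1}w_{ij}^2$. Only prefixes of addresses in $\mathcal N_k$ occur as $u$ or $v$, and there are at most $2^{\ell_k}$ of each. By \eqref{max},
\begin{align*}
\E\max_{x,y}F_{ij}=\Oh\big(w_{ij}2^{(k+\ell_k)/2}\big)=\Oh\big(w_{ij}2^{k-k/6}\big)\,.
\end{align*}
In this range, the pairs $(\bar\imath,\bar\jmath)$ are distinct and satisfy $\bar\imath+\bar\jmath\geq k-1$. So the sum of the $w_{ij}$ is at most
\begin{align*}
\Oh\big((k+1)2^{m-k}\big)+(m+1)^2=\Oh\big((k+1)^22^{m-k}\big)\,.
\end{align*}
The whole range therefore contributes $\Oh\big((k+1)^22^{m-k/6}\big)=\Oh(2^{m-k/7})$ in expectation.

\item \textit{The range in which $\min\{i,j\}\geq\ell_k$.} Here we just count pairs. Given $e$, there are $2^{m-\ell_k}$ words $\beta$ in $\mathcal N_m$ that share the first $\ell_k$ digits of its right address. For each of them, the word $\alpha$ is uniformly distributed by \eqref{net}, independently of $\mathcal N_k$. The expected number of pairs in this range is thus $2^{k+m-2\ell_k}\leq2^{m-k/3}$.
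\end{itemize}
This proves the Claim.

\medskip
The smallest element of $\mathcal M$ is $\nu(n)$. By Theorem~\ref{thm:power} and the Claim,
\begin{align*}
\E\,g(\T)\leq\sum_{m\in\mathcal M}\E\,g(\mathcal N_m)+\sum_{\substack{k,m\in\mathcal M\\k<m}}\E\,g_{k,m}\leq2cn+\Oh(n^{3/4})+\Oh\big(n2^{-\nu(n)/7}\big)\,.
\end{align*}
The last term absorbs the one before it, since $2^{\nu(n)}\leq n$. Some outcome has gain at most the expectation, and Lemma~\ref{lem:gain} completes the proof.
\end{proof}

Theorems~\ref{thm:lower} and~\ref{thm:upper} establish \eqref{main}, and with it the following answer to the extremal problem.

\begin{corollary}\label{cor:main}
The largest crossing number of a tanglegram of size $n$ is
\begin{align*}
M_n=\frac12\binom n2-\Theta(n)\,.
\end{align*}
Moreover, $\liminf_{n\to\infty}\Delta_n/n=c$. Along every sequence with $\nu(n)\to\infty$, and in particular for the powers of $2$, we have
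\begin{align*}
M_n=\frac12\binom n2-(c+o(1))\,n\,.
\end{align*}
\end{corollary}

\section{Concluding Comments}

When $\nu(n)$ stays bounded, our results give the order of $\Delta_n$ but not its asymptotic value. For odd $n$, the two branches at the root cannot have the same size, and we do not know whether this has a linear cost.

\begin{question}
Does $\Delta_n/n$ tend to $c$ along the odd integers? If not, what is its limit superior?
\end{question}

For $n=2^m$, we have shown that $\Delta_n-cn$ lies between $-\Oh(n/\log\log n)$ and $\Oh(n^{3/4})$. By Proposition~\ref{prop:net}, a positive answer to the next question would express $M_n$ exactly in terms of optimal boards for the Gale--Berlekamp game.

\begin{question}
For $n=2^m$, is the largest crossing number always attained by a tanglegram of the form $\mathcal N_\sigma$?
\end{question}

Finally, one can allow up to $d$ children at each vertex, as in \cite{CDSW}. A layout is then described by a permutation at each vertex, rather than by a sign.

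\begin{problem}
For fixed $d\geq3$, determine the second-order term of the largest crossing number of a tanglegram whose two trees are complete $d$-ary trees.
\end{problem}

\begin{thebibliography}{99}

\bibitem{Anderson}
R.~Anderson, S.~Bai, F.~Barrera-Cruz, \'E.~Czabarka, G.~Da~Lozzo, N.~L.~F.~Hobson, J.~C.-H.~Lin, A.~Mohr, H.~C.~Smith, L.~A.~Sz\'ekely and H.~Whitlatch,
Analogies between the crossing number and the tangle crossing number,
\textit{Electron. J. Combin.} \textbf{25}(4) (2018), P4.24.

\bibitem{BKM}
S.~C.~Billey, M.~Konvalinka and F.~A.~Matsen~IV,
On the enumeration of tanglegrams and tangled chains,
\textit{J. Combin. Theory Ser. A} \textbf{146} (2017), 239--263.

\bibitem{BF}
D.~Bilyk and N.~Feldheim,
The two-dimensional small ball inequality and binary nets,
\textit{J. Fourier Anal. Appl.} \textbf{23} (2017), 817--833.

\bibitem{BLM}
S.~Boucheron, G.~Lugosi and P.~Massart,
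\textit{Concentration Inequalities}, Oxford University Press, 2013.

\bibitem{BS}
T.~A.~Brown and J.~H.~Spencer,
Minimization of $\pm1$ matrices under line shifts,
\textit{Colloq. Math.} \textbf{23} (1971), 165--171.

\bibitem{Buchin}
K.~Buchin, M.~Buchin, J.~Byrka, M.~N\"ollenburg, Y.~Okamoto, R.~I.~Silveira and A.~Wolff,
Drawing (complete) binary tanglegrams,
\textit{Algorithmica} \textbf{62} (2012), 309--332.

\bibitem{CDSW}
\'E.~Czabarka, A.~A.~V.~Dossou-Olory, L.~A.~Sz\'ekely and S.~Wagner,
Inducibility of $d$-ary trees,
\textit{Discrete Math.} \textbf{343} (2020), 111671.

\bibitem{CLS}
\'E.~Czabarka, J.~Liu and L.~A.~Sz\'ekely,
The largest crossing number of tanglegrams, arXiv preprint.

\bibitem{CSW}
\'E.~Czabarka,L.~A.~Sz\'ekely and S.~Wagner,
Inducibility in binary trees and crossings in random tanglegrams,
\textit{SIAM J. Discrete Math.} \textbf{31} (2017), 1732--1750.

\bibitem{FKP}
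H.~Fernau, M.~Kaufmann and M.~Poths,
Comparing trees via crossing minimization,
\textit{J. Comput. System Sci.} \textbf{76} (2010), 593--608.

\bibitem{HN}
M.~S.~Hafner and S.~A.~Nadler,
Phylogenetic trees support the coevolution of parasites and their hosts,
\textit{Nature} \textbf{332} (1988), 258--259.

\bibitem{Nied}
H.~Niederreiter,
\textit{Random Number Generation and Quasi-Monte Carlo Methods}, SIAM, 1992.

\bibitem{Pachter}
L.~Pachter,
The maximum quartet distance between phylogenetic trees, arXiv:2608.03542, 2026.

\end{thebibliography}

\end{document}
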